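\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assu}{Assumption}
\newtheorem{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\GW}{\mathcal{GW}}
\newcommand{\bGW}{\mathbb{GW}}
\newcommand{\Tl}{T^{\log}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rk}{rk}

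\title[Splitting Floer spectra of affine varieties]{Smooth affine varieties, Floer spectra,\\ and a complete obstruction to splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth affine variety with a normal crossings compactification and a stable polarization which is, for instance, spin. We compute the associated graded of its Floer homotopy type, and prove that the filtration splits if and only if finitely many stable homotopy classes vanish. This extends a sufficient criterion of Blakey for smooth divisors and special polarizations. In that special case the twisted spectral Gromov-Witten classes of degree one form a complete obstruction; we show that in general they do not. We also settle Blakey's conjecture on del Pezzo surfaces, which is true in degrees 1 and 5 and false in degree 7, and show that splitting depends on the polarization.
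\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A compactification $(M,D)$ of a smooth affine variety $X$ filters the symplectic cohomology of $X$ by the winding of orbits around $D$. Ganatra-Pomerleano \cite{GP20} identified the associated graded ring in topological terms. The differentials of the resulting spectral sequence are related to genus 0 relative Gromov-Witten invariants \cite{DL19,GP20,GP21}.

A stable polarization $\Lambda$ of $X$ refines symplectic cohomology to a spectrum $\fF^\Lambda$ \cite{CJS95,Lar21}, and one can ask whether the filtration splits at that level. Blakey \cite[Theorem 1.3]{Bla26a} gave a sufficient condition: the vanishing of a class $\GW$ built from spheres which meet $D$ once. That result requires $D$ to be smooth and $\Lambda$ to come from a particular kind of decomposition of $TM$. An analogue over $MU$, where the obstruction can be non-zero, appears in \cite{BP26}. The present article removes both requirements and gives a condition which is necessary as well as sufficient.

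\subsection{Main results}
\begin{assu}\label{assu}
We work with the following data.
\begin{enumerate}
\item $M$ is a smooth projective variety of dimension $n$, and $D$ is a strict normal crossings divisor with irreducible components $D_1,\ldots,D_r$. The divisor $\sum\kappa_iD_i$ is ample, where $\kappa_i\in\Z_{>0}$. We put $X=M-D$.
\item $TX\oplus\C^m\cong\Lambda\otimes_\R\C$ is a stable polarization, $\Lambda$ is oriented, and $w_2(\Lambda)$ vanishes on $H_2(X;\Z)$.
\end{enumerate}
\end{assu}

Every smooth affine variety has such a compactification. The conditions on $\Lambda$ ensure that the homology of $\fF^\Lambda$ is symplectic cohomology with its usual signs. They hold if $\Lambda$ is spin, as in \cite[Assumption 1]{Bla26a}.

\begin{notation}
Let $\pi:\overline X\to M$ be the real oriented blow-up along the $D_i$, so that $\overline X\simeq X$, and let $S_i=\pi^{-1}(D_i)$. For $v\in\Z_{\geq0}^r$, put
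\[
S_v=\bigcap_{v_i>0}S_i,\qquad w(v)=\sum\kappa_iv_i,
\]
with $S_v=\overline X$ when $v=0$. When $r=1$ we say that $D$ is smooth, take $\kappa_1=1$, and write $S$ for the circle bundle $S_1$. We write $Y^E$ for a Thom spectrum and $\fD$ for Spanier-Whitehead duality. A \emph{twist} is an oriented real virtual bundle on $X$. An example is $V_0=\Lambda-\R^m$.
\end{notation}

Each twist $E$ gives a spectrum $\fF(E)$ with a weight filtration $\fF_0(E)\to\fF_1(E)\to\cdots$, and $\fF^\Lambda=\fF(V_0)$. Adding a trivial bundle to $E$ only suspends $\fF(E)$. In Section \ref{sec:pss} we define an orientable virtual bundle $W_i$ on $S_i$, which records how $\Lambda$ turns along a meridian of $D_i$. Put
\[
W_v=\sum v_iW_i,\qquad \fG_v(E)=\fD S_v^{-E-W_v}.
\]

\begin{thm}\label{thm:graded}
For every twist $E$ there is an equivalence $\bigvee_{w(v)=w}\fG_v(E)\simeq\Gr_w\fF(E)$.
\end{thm}

The connecting maps of the filtration therefore have components
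\[
\delta_v(E):\fG_v(E)\to\Sigma\fF_{w(v)-1}(E),
\]
which are maps of finite spectra. The filtration \emph{splits} if all of them are null.

A \emph{period} is an integer $N\geq1$ together with twists $\widetilde W_1,\ldots,\widetilde W_r$ such that $NW_i$ and $\widetilde W_i|_{S_i}$ have equivalent stable spherical fibrations of the same rank. A set $\cE$ of twists is \emph{admissible} if it contains $0$ and is closed under $E\mapsto E\pm\widetilde W_i$. Here is the main theorem.

\begin{thm}\label{thm:main}
Under Assumption \ref{assu}, fix a period and an admissible set $\cE$. The filtration of $\fF(E)$ splits for every $E\in\cE$ if and only if
\[
\delta_v(E)=0\quad\text{for all }E\in\cE\text{ and }v\in\{0,\ldots,N\}^r.
\]
In that case $\fF(E)\simeq\bigvee_v\fD S_v^{-E-W_v}$. Moreover:
\begin{enumerate}
\item One can always take $N=\prod_{j=1}^{2n-2}|\pi^s_j|$ and the $\widetilde W_i$ trivial. Up to suspension, $\cE$ can then be taken to be $\{0,V_0\}$, so there are finitely many conditions.
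\item One can take $N=1$ if $\Lambda$ is induced by an isomorphism
\begin{equation}\label{eq:special}
TM\oplus\bigoplus_j\cL_j\cong\bigoplus_kF_k\otimes_\R\cL_k'
\end{equation}
over $M$, where the $F_k$ are real vector bundles and all the line bundles have the form $\cO(\sum a_iD_i)$.
\end{enumerate}
\end{thm}

The setting of \cite[Theorem 1.3]{Bla26a} is a case of \eqref{eq:special} with $D$ smooth. For smooth $D$ and any $\Lambda$ as in Assumption \ref{assu}, we show that the spheres meeting $D$ once define maps
\[
\GW(E):\fD S^{-E-W_1}\to\Sigma\fD X^{-E}.
\]

\begin{thm}\label{thm:gw}
Let $D$ be smooth. Then $\delta_1(E)=\pm\GW(E)$. If there is a period with $N=1$ and $\cE$ is admissible, the following are equivalent:
\begin{enumerate}
\item $\GW(E)=0$ for all $E\in\cE$;
\item the filtration of $\fF(E)$ splits for all $E\in\cE$;
\item the map $\fF_0(E)\to\fF(E)$ has a retraction for all $E\in\cE$.
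\end{enumerate}
In particular, if $V_0$ and $W_1$ are trivial, then $\fF^\Lambda$ splits if and only if $\GW(0)=0$.
\end{thm}

One would like the single class $\GW(0)$ to suffice for every polarization and every twist. This fails for two separate reasons.

\begin{thm}\label{thm:sharp}
\begin{enumerate}
\item Let $D\subset\C P^5$ be a smooth quadric. There is a polarization satisfying Assumption \ref{assu} such that $\GW(E)=0$ for all $E$, but $\fF^\Lambda$ does not split.
\item Let $D$ be a smooth anticanonical curve in the del Pezzo surface of degree $6$, and let $\Lambda$ be the stable framing of $X$. Then $\GW(0)=0$, but $\GW(E)\neq0$ for some twist $E$.
\end{enumerate}
\end{thm}

\subsection{Overview of computations}
The complement of a smooth anticanonical curve in a del Pezzo surface has a unique stable framing. The next result proves \cite[Conjecture 1.11]{Bla26a} in degrees 1 and 5 and disproves it in degree 7.

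\begin{thm}\label{thm:dp}
Let $M$ be a del Pezzo surface, $D$ a smooth anticanonical curve, and $\Lambda$ the stable framing.
\begin{enumerate}
\item Unless $M$ is the blow-up of $\C P^2$ at one or two points, the filtration splits and
\[
\fF^\Lambda\simeq\Sigma^2\Big(\fD X_+\vee\bigvee_{k\geq1}\fD S_+\Big).
\]
\item In the two remaining cases, $\fF^\Lambda$ is not equivalent to $\fD X^{-V_0}\vee\bigvee_{k\geq1}\fD S^{-U_k}$ for any virtual bundles $U_k$ on $M$. In degree $7$ this holds for every stable polarization, whether or not it satisfies Assumption \ref{assu}.
\end{enumerate}
\end{thm}

The following answers \cite[Question 2]{Bla26a}. It also answers Question 1 there, over the sphere spectrum, once general polarizations are allowed.

\begin{thm}\label{thm:s3}
Let $M$ be the quadric threefold and $D$ a smooth hyperplane section, so that $X=T^*S^3$. The filtrations of $SH^*(X;\Z)$ and of $\fF^{\Lambda_{\rm std}}$ split. There is a stable framing $\Lambda'$ for which $\GW(0)\neq0$ and $\fF^{\Lambda'}$ is not equivalent to its associated graded.
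\end{thm}

Proposition \ref{prop:ci} gives splittings with singular $D$, including the pairs of pants of all dimensions $n\geq2$. Corollary \ref{cor:rational} shows that a rational splitting always lifts to spectra after inverting finitely many primes.

\subsection{Earlier work and remaining questions}
The idea of propagating degeneration by the product is due to Ganatra-Pomerleano \cite{GP20}. In cohomology it shows that the vectors $v\in\{0,1\}^r$ suffice. Over the sphere, the classes one wants to multiply by exist only when the $W_i$ have Thom classes in stable cohomotopy, and this is the source of the period. The spectral low-energy log PSS morphism and the class $\GW$ are due to Blakey. From \cite{Bla26a} we use analytic results on thimbles with one marked point, but none of the splitting theorems. Dependence on the polarization in the Lagrangian setting was studied in \cite{BB25}.

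Our results differ from \cite{Bla26a} at three points.
\begin{itemize}
\item Part 5.7.4 there treats different twists of $\GW$ as the same map. Theorem \ref{thm:sharp}(2) shows that vanishing can depend on the twist, so we keep track of it.
\item Theorem \ref{thm:sharp}(1) shows that Lemma 6.1 and Proposition 6.2 there need a hypothesis on $\Lambda$.
\item Theorem \ref{thm:dp}(2) contradicts the degree 8 case of Proposition 6.13 there. The homological obstruction lies in $H_1(S)\otimes H^2(X)$, which is not zero.
\end{itemize}

Two things are left open. We describe $\delta_v$ by a moduli space of spheres only when $D$ is smooth and $v=1$. We also do not remove the conditions on $w_1(\Lambda)$ and $w_2(\Lambda)$ in general, since this would need the main theorem of \cite{GP20} with local coefficients.

\section{The cohomological input}
We use the Floer data of \cite[Section 2]{GP20}. The Hamiltonians $H^\ell$ are non-degenerate, have slopes $\lambda_\ell\to\infty$, and tend to zero on compact subsets of $X$. Each orbit $x\subset X$ has a winding vector, hence a weight $w(x)$, and its action is close to $-w(x)$. The orbits of a given weight arise by perturbing families of orbits of finitely many local circle actions. Their Conley-Zehnder indices are therefore bounded independently of $\ell$.

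Inputs are at positive ends and outputs at negative ends. A Floer or continuation cylinder with input $y$ and output $x$ has $w(x)\leq w(y)$. A pair of pants with inputs $y,y'$ has $w(x)\leq w(y)+w(y')$. These curves lie in $X$, and their moduli spaces are compact up to breaking in $X$.

A \emph{thimble of type $v$} is a solution $u:\C P^1-\{0\}\to M$ of Floer's equation, with output $x$ at $0$ and with the Hamiltonian term cut off near $\infty$. It may meet $D$ only at $\infty$, where it has order of contact $v_i$ with $D_i$. Let $\cR_v(x)$ be the moduli space. Evaluating the leading normal jets on a fixed tangent ray gives the enhanced evaluation map $e:\cR_v(x)\to S_v$. The energy of a thimble is $w(v)-w(x)$, up to an error which tends to zero as $\ell\to\infty$. We call it \emph{low-energy} if $w(x)=w(v)$.

\begin{lem}[{\cite[Lemma 4.14]{GP21}, \cite[Lemma 3.15]{GP20}}]\label{lem:compact}
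Fix $v$ and let $\ell$ be large. A sequence in $\cR_v(x)$ along which no sphere bubbles off has a subsequence converging to a thimble of type $v$ followed by Floer cylinders in $X$. This applies in particular to low-energy thimbles.
\end{lem}

The proofs use only energy and positivity of intersection, so they apply to moduli spaces of any dimension, cf.\ \cite[Proposition 4.6]{Bla26a}.

\begin{thm}[{\cite[Theorem 1.1]{GP20}}]\label{thm:gp}
Over any coefficient ring, the spectral sequence of the weight filtration is multiplicative. Counting low-energy thimbles gives a ring isomorphism from $\bigoplus_vH^*(S_v)t^v$ to its first page, where
\[
\alpha t^v\cdot\alpha't^{v'}=\big(\alpha|_{S_{v+v'}}\cup\alpha'|_{S_{v+v'}}\big)t^{v+v'}.
\]
\end{thm}

\section{Floer homotopy with twists and products}
\subsection{Foundations}
We take the following facts from the literature. Apart from bilinear maps, they are also the foundations of \cite{Bla26a}.
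\begin{enumerate}
\item A finite framed flow category has a realization, with one cell for each object. A set of objects closed under outgoing morphisms gives a cofiber sequence. Framed bimodules induce maps, their bordisms induce homotopies, and framed bilinear maps induce maps out of the smash product. On cellular chains, these maps count the points of the $0$-dimensional moduli spaces. See \cite{CJS95,AB24}, \cite[Section 5]{PS24a} and \cite[Sections 2--3]{ADP24}.
\item Let $E$ be a virtual bundle on a compact manifold with corners $Y$. A Morse function with outward gradient gives a flow category realizing $\fD Y^{-E}$. Cutting down a correspondence by stable and unstable manifolds realizes its Pontryagin-Thom map. See \cite{CJS95} and \cite[Section 3.1]{Bla26a}.
\item Regular moduli spaces of Floer curves, compactified by breaking in $X$, are smooth manifolds with corners. Their tangent bundles, plus any translation directions, are the index bundles of the linearized operators, compatibly with gluing. See \cite[Sections 6--7]{Lar21} and \cite[Section 8]{PS24b}.
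\end{enumerate}

\subsection{A model operator}
Let $\Sigma$ be the cylinder or the pair of pants. Let $\varphi$ be the form $ds+i\,dt$ on the cylinder, or its pullback under the branched double cover of the cylinder by the pair of pants. We choose the ends so that $\varphi=\mu(ds+i\,dt)$ there, with $\mu>0$. On the pair of pants $\varphi$ has a single zero $z_0$, near which we fix a coordinate with $\varphi=z\,dz$.

Let $F\to\Sigma$ be an oriented Euclidean bundle, with a metric connection which is asymptotically translation invariant. On $F\otimes\C$ define
\[
P_F\xi=\nabla^{0,1}\xi+\overline\xi\,\overline\varphi,\qquad P_F:W^{1,2}\to L^2.
\]
The use of such antilinear terms goes back to Taubes \cite{Tau96}; see also \cite{GW17}.

\begin{lem}\label{lem:model}
For every connection, $P_F$ is invertible on the cylinder. On the pair of pants it is injective, and its cokernel is naturally isomorphic to $F_{z_0}$.
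\end{lem}

\begin{proof}
Let $\sigma$ denote conjugation. The asymptotic operators are $i\nabla_t+2\mu\sigma$. The two terms anticommute, so the square is $-\nabla_t^2+4\mu^2>0$. Hence $P_F$ is Fredholm, and elements of its kernel and cokernel decay exponentially.

Let $(\cdot,\cdot)$ be the complex bilinear extension of the metric. If $P_F\xi=0$, then
\[
d\big((\xi,\xi)\varphi\big)=-2|\xi|^2\,\overline\varphi\wedge\varphi,
\]
so $\xi=0$ by Stokes' theorem.

Write $\varphi=f\,dz$ locally. Integration by parts identifies the cokernel with the $L^2$ forms $\zeta=a\,dz$ satisfying $\nabla_{\bar z}a=f\overline a$. Away from the zeros of $\varphi$,
\[
d\big((\zeta,\zeta)/\varphi\big)=2|a|^2\,d\overline z\wedge dz.
\]
On the cylinder this gives $\zeta=0$. On the pair of pants, Stokes' theorem on the complement of a small disk around $z_0$ gives
\[
\big(a(z_0),a(z_0)\big)=-\frac2\pi\int_\Sigma|a|^2\,dx\,dy.
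\]
The real part of the left side is $|\operatorname{Re}a(z_0)|^2-|\operatorname{Im}a(z_0)|^2$. Thus $\zeta\mapsto\operatorname{Im}a(z_0)\in F_{z_0}$ is injective.

To count dimensions, trivialize $F$ and deform to the trivial connection. The asymptotic operators then have Conley-Zehnder index $0$, so the index is $\chi(\Sigma)\rk F=-\rk F$. Hence the map is an isomorphism.
\end{proof}

The constant $\mu$ can be varied through invertible asymptotic operators, so we suppress it.

\subsection{Framings}
We write $D_u$ for the linearized operator of a curve $u$ and $\#$ for gluing. We write $A\sim B$ if $A$ and $B$ are real Cauchy-Riemann operators on the same bundle with the same asymptotics. Such operators form an affine space, so $A\sim B$ identifies their indices.

For each orbit $x$, choose an operator $T_x$ on $x^*(TX\oplus\C^m)$ over the cylinder. We require it to equal $P_{x^*\Lambda}$ near $-\infty$, and the sum of the linearized Floer operator and $P_{\R^m}$ near $+\infty$. For a cylinder, respectively a pair of pants, we have
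\begin{align*}
T_x\#(D_u\oplus P_{\R^m})&\sim P_{u^*\Lambda}\#T_y,\\
T_x\#(D_u\oplus P_{\R^m})&\sim P_{u^*\Lambda}\#(T_y\sqcup T_{y'}).
\end{align*}
Lemma \ref{lem:model} turns these into isomorphisms
\begin{align}
\ind D_u+\ind T_x&\cong\ind T_y,\label{eq:cyl}\\
\ind D_u+\ind T_x+V_0|_{u(z_0)}&\cong\ind T_y+\ind T_{y'}.\label{eq:pants}
\end{align}
They are compatible with breaking. Indeed, gluing model operators gives a model operator, and the isomorphism of Lemma \ref{lem:model} is continuous as the gluing length tends to infinity. All other choices range over contractible spaces and can be made by induction over the strata.

Given a twist $E$, assign to $x$ the virtual vector space
\[
U_x^E=\ind T_x+(E-V_0)|_{x(0)}.
\]
Combine \eqref{eq:cyl} with parallel transport in $E-V_0$ along $s\mapsto u(s,0)$. This frames the flow category of $H^\ell$ and the continuation bimodules. Let $\fF^\ell_w(E)$ be the realization of the orbits of weight at most $w$. Define
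\[
\fF_w(E)=\varinjlim_\ell\fF^\ell_w(E),\qquad\fF(E)=\varinjlim_w\fF_w(E).
\]

For a pair of pants, transport along three fixed paths from $z_0$ to the ends. Then \eqref{eq:pants} becomes $\ind D_u+U_x^{E+E'}\cong U_y^E+U_{y'}^{E'}$. We obtain a framed bilinear map, and hence maps
\begin{equation}\label{eq:product}
\fF_w^\ell(E)\wedge\fF_{w'}^\ell(E')\to\fF_{w+w'}(E+E').
\end{equation}
We will only need their effect on homology.

\begin{rem}
In \cite[Section 3.2]{Bla26a}, $T_x$ is replaced by an operator on a half-cylinder with boundary condition $x^*\Lambda$. To compare the two, rotate the antilinear term of $P_F$ from $\overline\xi$ to $i\overline\xi$. For boundary values in $F$, the boundary terms in the proof of Lemma \ref{lem:model} then drop out of the real part of the identity. So this operator is invertible on half-cylinders and annuli. Gluing it to $T_x$ converts one description into the other, and $\fF(V_0)=\fF^\Lambda$.
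\end{rem}

\section{The low-energy log PSS morphism for general polarizations}\label{sec:pss}
\subsection{Cap operators}
Let $G$ be a complex vector bundle on $M$ with a polarization $G|_X\cong\Lambda_G\otimes\C$. After a homotopy, the polarization extends over $\overline X$. For $p\in S_v$, let $\gamma_{p,v}$ be the loop at $p$ obtained by rotating the $i$th normal direction by $e^{-2\pi\sqrt{-1}\,v_it}$, for all $i$. This loop lies over the single point $\pi(p)$.

Let $C_{p,v}$ be an operator on the constant bundle $G_{\pi(p)}$ over $\C P^1-\{0\}$ which equals $P_{\gamma_{p,v}^*\Lambda_G}$ on the end. These operators have an index bundle $V_v(G)$ over $S_v$.

For $v=0$ we can take $C_{p,0}$ to be $\Lambda_G|_p$ tensored with the scalar operator $\partial_s+i\partial_t+f(s)\sigma$, where $f$ is a cutoff. By Fourier expansion, the rotation-equivariant index of this scalar operator is the trivial representation $\R$. So $V_0(G)=\Lambda_G$. Put $W_i(G)=V_{\mathbf e_i}(G)-V_0(G)$, where $\mathbf e_i$ is the $i$th basis vector.

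Let $\Tl=TM(-\log D)$, which restricts to $TX$ on $X$. We define
\[
V_v=V_v(\Tl\oplus\C^m)-\R^m,\qquad W_i=W_i(\Tl\oplus\C^m).
\]

\begin{lem}\label{lem:caps}
\begin{enumerate}
\item $V_v\cong V_0+W_v$ over $S_v$.
\item $W_i(G)$ is additive in $G$. If $G=F\otimes_\R\cO(\sum a_jD_j)$ is polarized by the tautological section, then $W_i(G)\cong2a_iF$.
\item If $\Lambda$ is induced by \eqref{eq:special}, then $W_i$ is the restriction of a twist.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix a map from the pair of pants to the torus acting on $S_{v+v'}$ which sends $z_0$ to the identity and whose ends are the circle subgroups $v$, $v'$ and $v+v'$. Acting on $p$ gives a map $u$ to $\overline X$ lying over $\pi(p)$. Then $P_{u^*\Lambda}\#(C_{p,v}\sqcup C_{p,v'})\sim C_{p,v+v'}$. By Lemma \ref{lem:model}, $V_{v+v'}\cong V_v+V_{v'}-V_0$. Now use induction.

(2) Additivity is clear. Trivialize the fiber of the line bundle by the phase of its section at $p$. Then $C_{p,\mathbf e_i}$ can be taken to be $F_{\pi(p)}$ tensored with a scalar operator independent of $p$. The scalar operator has Maslov index $2a_i$, so its index is $1+2a_i$.

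(3) There is an exact sequence of smooth bundles
\[
0\to\Tl\to TM\oplus\C^r\to\bigoplus_j\cO(D_j)\to0,
\]
in which $\C^r$ maps by the defining sections. By (2), $W_i$ is a trivial bundle plus a sum of even multiples of the $F_k$.
\end{proof}

\subsection{Framing thimbles}
The linearization at a thimble $u$ is a Cauchy-Riemann operator $D_u$ on $u^*\Tl$, cf.\ \cite[Section 4]{FT19}. After real blow-up of the domain at $\infty$, the map $u$ lifts to a cylinder in $\overline X$ joining $x$ to $\gamma_{e(u),v}$. Let $C^m$ be the cap operator of the trivially polarized bundle $\C^m$. Then
\begin{equation}\label{eq:thimble}
T_x\#(D_u\oplus C^m)\sim P_{u^*\Lambda}\#C_{e(u),v}.
\end{equation}
Hence $\ind D_u+\ind T_x\cong V_v|_{e(u)}$. Parallel transport in $E-V_0$ and Lemma \ref{lem:caps}(1) give
\begin{equation}\label{eq:thimbleframe}
T\cR_v(x)+U_x^E\cong e^*(E+W_v).
\end{equation}
This is compatible with breaking for the same reason as \eqref{eq:cyl}.

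Take $\ell$ large. Compactify the low-energy moduli spaces using Lemma \ref{lem:compact}, and cut them down by the stable manifolds of a Morse function on $S_v$. The result is a framed bimodule, and so a map
\begin{equation}\label{eq:lepss}
\fG_v(E)\to\Gr_{w(v)}\fF^\ell(E)\to\Gr_{w(v)}\fF(E).
\end{equation}

\subsection{The associated graded}
We first compare signs. Stabilize so that $\rk\Lambda\geq3$.

\begin{lem}\label{lem:signs}
The bundles $V_v$ are orientable. The cellular complex of $\fF^\ell(E)$ is the usual Floer complex, regraded. The maps \eqref{eq:product} and \eqref{eq:lepss} induce the usual product and thimble count, up to signs depending only on degrees and on the classes of the ends in $H_1(X;\Z)$.
\end{lem}

\begin{proof}
Choose an oriented trivialization of $\Lambda$ along a loop, and deform the connection to the trivial one. The asymptotic model operator becomes a fixed operator. This identifies $\det T_x$ with the dual of the usual orientation line, and it orients $\det C_{p,v}$ by comparison with a complex linear operator. If the trivializations at the ends of $u$ extend over $u$, then $P_{u^*\Lambda}$ also deforms to a fixed operator. So the framing gives the usual orientation, up to a universal sign. Changing one trivialization reverses the orientation, cf.\ \cite[Lemma 11.7]{Sei08}. In general, therefore, $u$ is counted with the extra sign $(-1)^{w_2(u)}$, where $w_2(u)$ is the relative Stiefel-Whitney number of $u^*\Lambda$.

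Fix one loop with a trivialization in each class of $H_1(X;\Z)$, taking both constant for the zero class. Trivialize along every other loop by requiring $w_2$ to vanish on an oriented bordism to the reference loop. This is well defined because $w_2(\Lambda)$ vanishes on $H_2(X;\Z)$. These choices orient $V_v$. They give $w_2(u)=0$ for all cylinders and thimbles, and for pairs of pants $w_2(u)$ depends only on the classes of the inputs. The bundle $E-V_0$ is oriented and contributes only a shift.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graded}]
By Lemma \ref{lem:signs} and Theorem \ref{thm:gp}, the wedge of the maps \eqref{eq:lepss} with $w(v)=w$ is an isomorphism on integral homology. Its source is finite. Its target is bounded below, by the uniform bound on Conley-Zehnder indices. Whitehead's theorem finishes the proof.
\end{proof}

\section{Obstructions to splitting}
\subsection{Finitely many obstructions suffice}
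Call a map $\fG_v(E)\to\fF_{w(v)}(E)$ a \emph{lift} if its projection to $\Gr_{w(v)}\fF(E)$ sends $H_*\fG_v(E)$ isomorphically onto the summand $H^*(S_v)t^v$. A lift exists whenever $\delta_v(E)=0$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The vanishing is clearly necessary. Assume that it holds.

The definition of a period gives $\fG_{N\mathbf e_i}(-\widetilde W_i)\simeq\fD(S_i)_+$. Since $-\widetilde W_i\in\cE$, this spectrum has a lift. Composing the lift with the unit $\mathbb S\to\fD(S_i)_+$ gives
\[
\tau_i\in\pi_0\fF_{N\kappa_i}(-\widetilde W_i).
\]
The space $S_i$ is connected, so the image of $\tau_i$ in the homology of the associated graded is $\pm t^{N\mathbf e_i}$.

We construct lifts for all $v$ and all $E\in\cE$ by induction on $w(v)$. If all $v_i\leq N$, use the hypothesis. Otherwise choose $i$ with $v_i>N$ and put $v'=v-N\mathbf e_i$. Then $S_{v'}=S_v\subset S_i$, and so $\fG_v(E)\simeq\fG_{v'}(E+\widetilde W_i)$. By induction the latter spectrum has a lift $\rho$. Both $\tau_i$ and $\rho$ have finite source, so they factor through some stage $\ell$. Form the composite
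\[
\fG_v(E)\xrightarrow{\tau_i\wedge\rho}\fF^\ell_{N\kappa_i}(-\widetilde W_i)\wedge\fF^\ell_{w(v')}(E+\widetilde W_i)\xrightarrow{\eqref{eq:product}}\fF_{w(v)}(E).
\]
By Theorem \ref{thm:gp}, multiplication by $t^{N\mathbf e_i}$ maps $H^*(S_{v'})t^{v'}$ isomorphically onto $H^*(S_v)t^v$. So the composite is a lift.

The wedge of all the lifts is a filtered map $\bigvee_v\fG_v(E)\to\fF(E)$. It is a homology isomorphism, hence an equivalence, on each graded piece. It is therefore an equivalence on each stage of the filtration and on the colimit. This proves the splitting.

For (1), note that $W_i$ is orientable and $\dim S_i=2n-1$. The group of oriented stable spherical fibrations of rank zero on $S_i$ has a filtration by subquotients of $H^{j+1}(S_i;\pi_j^s)$, for $1\leq j\leq2n-2$, cf.\ \cite{Ati61}. So it is annihilated by the stated $N$. Statement (2) is Lemma \ref{lem:caps}(3).
\end{proof}

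\begin{rem}\label{rem:local}
The same proof works after inverting any set of primes.
\end{rem}

\begin{lem}\label{lem:nospheres}
Suppose that no spherical class $A\in H_2(M)$ satisfies $0<A\cdot\sum\kappa_iD_i\leq w(v)$. Then $\delta_v(E)=0$ for every $E$.
\end{lem}

\begin{proof}
A thimble of type $v$ has energy less than $w(v)+1$, so no sphere can bubble off. By Lemma \ref{lem:compact} and \eqref{eq:thimbleframe}, the thimbles with arbitrary output define a map $\fG_v(E)\to\fF_{w(v)}(E)$. Its projection to the associated graded is \eqref{eq:lepss}.
\end{proof}

\subsection{Spheres meeting the divisor once}\label{subsec:spheres}
Let $D$ be smooth and write $W=W_1$. Since $c_1(X)=0$, we have $c_1(M)=\nu[D]$ for an integer $\nu$, and $\rk W=2\nu-2$.

Consider pseudoholomorphic maps $u:\C P^1\to M$ with $u\cdot D=1$ and $u^{-1}(D)=\{\infty\}$. Let $\bGW^{S^1}$ be their quotient by $\R_{>0}$, and $\bGW$ their quotient by $\C^*$. These spheres have minimal area, so they are simple, and the quotients are manifolds for generic data. The evaluation $\ev_0$ to $X$ is proper, because a stable limit has only one non-constant component \cite[Lemma 5.2]{Bla26a}. The enhanced evaluation $e:\bGW^{S^1}\to S$ identifies $\bGW^{S^1}$ with the pullback of $S$ along $\ev_\infty:\bGW\to D$.

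After real blow-up at $0$ and $\infty$, the sphere $u$ becomes a cylinder from a constant loop to $\gamma_{e(u),1}$. Writing $\#_0$ for gluing at an interior node, we have
\begin{equation}\label{eq:sphere}
C_{u(0),0}\#_0(D_u\oplus\overline\partial_{\C^m})\sim P_{u^*\Lambda}\#C_{e(u),1}.
\end{equation}
Gluing at the node subtracts $TX\oplus\C^m$ from the index. Hence
\begin{equation}\label{eq:sphereframe}
T\bGW^{S^1}+\R+\ev_0^*(V_0-TX)\cong e^*V_1.
\end{equation}
Parallel transport in $E-V_0$ along the ray from $0$ to $\infty$ replaces $V_0$ by $E$ and $V_1$ by $E+W$. We define $\GW(E)$ to be the resulting Pontryagin-Thom map, namely pullback along $e$ followed by pushforward along $\ev_0$. Equivalently, it is a twisted framed bordism class
\[
\GW(E)\in\pi_{-1}\big(S^{-E-W}\wedge\fD X^{-E}\big).
\]
Properness also holds in families, so this class is invariant under deformation of the pair and of the almost complex structure.

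\begin{proof}[Proof of Theorem \ref{thm:gw}]
We use the case of one marked point of \cite[Propositions 5.9, 5.11 and 5.12]{Bla26a}, which does not involve the polarization. It says that $\cR_1(x)$ compactifies to a manifold with corners $\overline\cR_1(x)$ to which $e$ extends. Apart from Floer breaking there is one further face, $\overline\cR_0(x)\times_X\bGW^{S^1}$. Along it the tangent bundle is the glued index bundle, and the collar direction corresponds to rescaling the sphere.

For a point $(u_0,u)$ of this face, apply \eqref{eq:thimble} to $u_0$ and then \eqref{eq:sphere} to $u$. The result is $P_{u_0^*\Lambda}\#P_{u^*\Lambda}\#C_{e(u),1}$, which is the right side of \eqref{eq:thimble} for the glued thimble. So \eqref{eq:thimbleframe} extends over the face and restricts there to the fiber product framing.

Choose Morse functions on $S$ and $X$. Let $\mathbb K$ be the flow category formed by the two twisted Morse flow categories, together with the spaces
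\[
e^{-1}(W^s(a))\cap\ev_0^{-1}(W^u(b))\subset\bGW^{S^1},
\]
compactified by Morse breaking, as morphisms from $a\in S$ to $b\in X$. Its realization is an extension of $\fG_1(E)$ by $\fG_0(E)$ with connecting map $\pm\GW(E)$.

We define a framed bimodule from $\mathbb K$ to the Floer flow category in weights at most $1$. For $b$, use the thimbles of type $0$ through $W^s(b)$. For $a$, use $\overline\cR_1(x)$ cut down by $W^s(a)$. Along its bubbling face attach the configurations in which a gradient segment of length in $[0,\infty]$ joins the thimble to the sphere, as in \cite[Lemma 5.21]{Bla26a}. Parallel transport along the segment extends the framing. The configurations of infinite length are exactly the faces required by the morphisms from $a$ to $b$.

The resulting map $|\mathbb K|\to\fF_1(E)$ is filtered and induces \eqref{eq:lepss} on both graded pieces. Hence $\delta_1(E)=\pm\GW(E)$.

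Now (1) implies (2) by Theorem \ref{thm:main}, and (2) clearly implies (3). A retraction as in (3) restricts to $\fF_1(E)$, which forces $\delta_1(E)=0$.
\end{proof}

By the proof of Lemma \ref{lem:signs}, the orientation of $\bGW$ given by \eqref{eq:sphereframe} is the usual one up to a global sign. So in the spectral sequence
\begin{equation}\label{eq:d1}
d_1(\alpha t)=\pm(\ev_0)_!\ev_\infty^*\pi_!\alpha\in H^{|\alpha|+3-2\nu}(X),\qquad\alpha\in H^*(S).
\end{equation}
This factorization through $D$ also holds for spectra.

\begin{lem}\label{lem:transfer}
We have $V_1=\pi^*I$ for a virtual bundle $I$ on $D$. The manifold $\bGW$ defines a class in $\pi_{-2}(D^{-I}\wedge\fD X^{-V_0})$. If this class vanishes, so does $\GW(V_0)$.
\end{lem}

\begin{proof}
Rotating the domain of $C_{p,1}$ gives a cap operator at the rotated point $p$. So $V_1$ descends to $D$. The relation \eqref{eq:sphere} does not depend on the tangent ray, and rotation acts trivially on $\ind C_{u(0),0}$. Therefore \eqref{eq:sphereframe} is pulled back from an isomorphism
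\[
T\bGW+\R^2+\ev_0^*(V_0-TX)\cong\ev_\infty^*I.
\]
Pulling back the circle bundle $S$ to a null-bordism of $\bGW$ gives a null-bordism of $\bGW^{S^1}$.
\end{proof}

\section{Computations}
\subsection{First applications}
\begin{prop}\label{prop:ci}
Let $M$ be a smooth complete intersection of dimension $n\geq2$ in projective space. Let the $D_i$ be cut out by hypersurfaces of degrees $d_i$, where $\gcd(d_1,\ldots,d_r)=1$ and $\sum d_i>\min(r,n)$. Then $X$ has a stable framing for which
\[
\fF^\Lambda\simeq\bigvee_v\Sigma^{n+\rk W_v}\fD(S_v)_+.
\]
This applies to the complement of $r>n$ generic hyperplanes in $\C P^n$.
\end{prop}

\begin{proof}
Write $\cO(1)\cong\cO(\sum a_iD_i)$. The Euler and normal bundle sequences give an isomorphism \eqref{eq:special} with trivial $F_k$. By Lemma \ref{lem:caps}, $V_0$ and the $W_i$ are trivial. Take all $\kappa_i=1$. If $v\in\{0,1\}^r$ and $S_v\neq\emptyset$, then $w(v)\leq\min(r,n)$. Every intersection number $A\cdot\sum D_i$ is a multiple of $\sum d_i$. Apply Lemma \ref{lem:nospheres} and Theorem \ref{thm:main}.
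\end{proof}

\begin{cor}\label{cor:rational}
If the spectral sequence of Theorem \ref{thm:gp} degenerates at the first page over $\Q$, then the filtration of $\fF^\Lambda[1/q]$ splits for some integer $q\geq1$. This is the case whenever $D$ is smooth and $\nu\leq1$.
\end{cor}

\begin{proof}
Degeneration makes every $\delta_v(E)$ rationally null, hence torsion. Let $q$ annihilate the finitely many classes in Theorem \ref{thm:main}(1), and use Remark \ref{rem:local}.

Now let $D$ be smooth and $\nu\leq1$. If $|\alpha|<n$, then $\pi_!\alpha=0$ over $\Q$, by the Gysin sequence and the hard Lefschetz theorem for $D$. If $|\alpha|\geq n$, then \eqref{eq:d1} has degree greater than $n$, so it vanishes because $X$ is affine. The first page is generated in weights at most $1$, so the spectral sequence degenerates.
\end{proof}

\subsection{Del Pezzo surfaces}
Let $(M,D)$ be as in Theorem \ref{thm:dp}, and let $d=K_M^2$. The space $X$ has the homotopy type of a $2$-complex, $c_1(X)=0$, and $H^1(X;\Z)=0$. So $X$ has a unique stable framing. We have $V_0=\R^2$ and $\nu=1$. The circle bundle $S$ has degree $d$ over a torus. If $M$ contains a line, then $K_M$ is primitive, so $H_1(X;\Z)=0$ and $H^2(X;\Z)$ is free.

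\begin{lem}\label{lem:Wtrivial}
$W$ is trivial of rank $0$.
\end{lem}

\begin{proof}
Since $W$ is orientable and $\dim S=3$, it suffices to show that $w_2(W)=0$. If $d$ is odd, this follows from Lemma \ref{lem:transfer}, because $\pi^*$ vanishes on $H^2(D;\F_2)$.

Let $d$ be even. We have $c_1(\Tl)=0$ and $c_2(\Tl)=12-d$. So $\Tl$ is stably isomorphic to $G^{\oplus(12-d)}$, where $c_1(G)=0$ and $c_2(G)=1$. The bundle $G$ is trivial over $X$, and stable trivializations over $X$ are unique up to homotopy. Hence $W=(12-d)W_1(G)$. The bundle $W_1(G)$ is orientable, as in Lemma \ref{lem:signs}, so $w_2(W)=0$.
\end{proof}

To compute $\GW$ we may take $M$ general and use its complex structure. By adjunction and the Hodge index theorem, the rational curves $L_j$ of degree $1$ are the lines, together with the twelve nodal anticanonical curves when $d=1$. They are immersed with normal bundle $\cO(-1)$, hence regular. So $\bGW$ consists of one copy of $\C$ for each $L_j$. Put
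\[
L=\sum_j[L_j]\in H^2(M;\Z).
\]

\begin{proof}[Proof of Theorem \ref{thm:dp}(1)]
The lowest cells of $D^{-I}\wedge\fD X^{-V_0}$ have dimension $-2$. By the Hurewicz theorem, the class in Lemma \ref{lem:transfer} is $\pm L|_X\in H_0(D)\otimes H^2(X)$.

For $\C P^2$ and $\C P^1\times\C P^1$ there are no curves $L_j$. For $d\leq6$, the class $L$ is invariant under the Weyl group, and the roots span $K_M^\perp\otimes\Q$. So $L$ is a multiple of the primitive class $K_M$, and $L|_X=0$. Thus $\GW(V_0)=0$. Apply Lemma \ref{lem:Wtrivial} and Theorem \ref{thm:gw}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dp}(2)]
Bundles on $M$ are orientable, and the torsion subgroup of $H^*(S;\Z)$ is $\Z/d$. So the homology of the wedge in the statement has $p$-torsion exactly when $p\mid d$. We show that this fails for $\fF^\Lambda$.

\emph{Step 1: the stable framing.} For $d=7$ there are three lines; put $p=7$. For $d=8$ there is one line; put $p=2$. Since $p\mid d$, there is a class $\theta\in H^1(S;\F_p)$ with $\pi_!\theta=1$, and $\pi^*$ is injective on $H^2(D;\F_p)$. Since $p\nmid L\cdot D$, we have $L|_S\neq0$ modulo $p$. By \eqref{eq:d1} and the Leibniz rule,
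\[
d_1(t)=0,\qquad d_1(\theta t)=\pm L|_X\neq0,\qquad d_1(\theta t^k)=\pm L|_S\,t^{k-1}\neq0\quad(k\geq2).
\]
The total Betti number of $S$ is $8$ over $\F_p$ and $6$ over $\Q$. Let $b$ be that of $X$. Then
\[
\dim H_*(\fF_k^\Lambda;\F_p)\leq b+8k-2k=\dim H_*(\fF^\Lambda_k;\Q),
\]
where the equality uses Corollary \ref{cor:rational}. So $H_*(\fF_k^\Lambda;\Z)$ has no $p$-torsion, and neither does the colimit.

For the rest of the proof let $d=7$ and let $\Lambda$ be arbitrary. It is orientable since $H_1(X;\Z)=0$. Our framings and the maps \eqref{eq:lepss} are still defined. On homology, each curve now carries the sign $(-1)^{w_2(u)}$ from the proof of Lemma \ref{lem:signs}.

\emph{Step 2: $w_2(\Lambda)|_S\neq0$.} The class $w_1(V_1)$ evaluates on a loop in $S$ as $w_2(\Lambda)$ does on the torus swept out by that loop under the circle action. These tori span $H_2(S;\F_2)$ because $d$ is odd. So $V_1$ is not orientable. The signs are invisible modulo $2$, so \eqref{eq:lepss} is still an isomorphism on $\F_2$-homology. Hence the class $t$ has non-zero Bockstein in $\Gr_1$.

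Modulo $2$, the class $t$ survives because $H^1(X;\F_2)=0$, and so do its powers. They span the first page in cohomological degree $0$, so no differential hits degree $1$. The Bockstein of $t$ therefore remains non-zero in $\fF^\Lambda$. Thus $H_*(\fF^\Lambda;\Z)$ has $2$-torsion.

\emph{Step 3: $w_2(\Lambda)|_S=0$.} Fix a spin structure on $\Lambda$ over a punctured tubular neighborhood $U$ of $D$, and use it to trivialize along loops in $U$. If all ends of $u$ lie in $U$, then $w_2(u)$ depends linearly on the class of $u$ in the free group $H_2(X,U)\cong H^2(X)$. We claim that this class vanishes for low-energy thimbles and weight-preserving cylinders of a fixed positive weight, once $\ell$ is large.

Let $K=X-U$, and choose the almost complex structures near $K$ in a fixed compact family. As $\ell\to\infty$, the energy of $u$ tends to zero, and so does the $C^1$-norm of $H^\ell$ near $K$. Each loop $u(s,\cdot)$ on a cylindrical part of the domain has action close to $-w\leq-1$. If such a loop meets $K$, then $\|\partial_su(s,\cdot)\|_{L^2}\geq c$ for a constant $c>0$ independent of $\ell$. Otherwise the loop would be short and its action close to $0$. Hence $u^{-1}(K)$ has bounded area, and $\int_{u^{-1}(K)}|du|^2\to0$. So every closed $2$-form supported in $K$ has integral over $u$ tending to zero. By integrality, the claim follows.

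In positive weight, \eqref{eq:lepss} therefore induces the same map on homology as for the stable framing. In weight $0$ it is the usual PSS isomorphism. The signs $(-1)^{w_2(u)}$ are homotopy invariant and multiplicative under gluing, so the cobordisms proving the multiplicativity in Theorem \ref{thm:gp} respect them. Step 1 now applies with $L$ replaced by $\sum\pm[L_j]$. The intersection number of this class with $D$ is $\pm1$ or $\pm3$, which is prime to $7$. So $H_*(\fF^\Lambda;\Z)$ has no $7$-torsion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
We have seen that $\GW(0)=0$. Let $h,e_1,e_2,e_3$ be the usual basis of $H^2(M)$, and let $E$ be the real bundle underlying $\cO(e_1)$. Put $\mathfrak Y=S^{-E}\wedge\fD X^{-E}$. Its lowest homotopy group is $\pi_{-2}\mathfrak Y=H^2(X)$.

Since $E$ is defined on $M$, there is a rotation-invariant isomorphism $\ev_0^*E\cong e^*E$ on each component $\C\times S^1$ of $\bGW^{S^1}$. With these isomorphisms the bordism class would vanish, as in the proof of Theorem \ref{thm:dp}(1). Parallel transport along the ray differs from them by a map $S^1\to SO(2)$ of degree $\pm e_1\cdot L_j$. The lines are the $e_i$ and the $h-e_i-e_k$, so
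\[
\GW(E)=\eta\cdot\sum_j(e_1\cdot L_j)[L_j]=\eta\cdot(e_1+e_2+e_3)\in\pi_{-1}\mathfrak Y.
\]
By the Atiyah-Hirzebruch spectral sequence, the kernel of $\eta$ on $H^2(X;\F_2)$ is the image, under the dual of $Sq^2$, of
\[
H_0(\mathfrak Y;\Z)=\big(H_0(S)\otimes H^0(X)\big)\oplus\big(H_2(S)\otimes H^2(X)\big).
\]
The first summand gives $w_2(E)=e_1$. The second gives zero, because $c_1(E)|_S$ is torsion. The kernel of $H^2(M;\F_2)\to H^2(X;\F_2)$ is spanned by $h+e_1+e_2+e_3$. The class $e_1+e_2+e_3$ is not in the span of this class and $e_1$. Hence $\GW(E)\neq0$.
\end{proof}

\subsection{Quadrics}
Let $n\geq3$ be odd, let $M$ be the $n$-dimensional quadric, and let $D$ be a smooth hyperplane section. In terms of the standard bilinear form on $\C^{n+1}$,
\[
X=\{a:(a,a)=1\}\cong T^*S^n,\qquad S=\{b:(b,b)=0,\ |b|=1\}.
\]
The spheres of degree $1$ are the lines $z\mapsto a+zb$. They are regular, and
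\[
\bGW^{S^1}=\{(a,b)\in X\times S:a\text{ is orthogonal to }b\}.
\]
Here $\rk W=2n-2$, so the bottom cell of $\fG_1(0)$ has dimension $-1$. Also $\fF_0(0)\simeq\mathbb S\vee\Sigma^{-n}\mathbb S$. The restriction of $\GW(0)$ to the bottom cell is therefore an element
\[
c(\Lambda)\in\pi_{-2}\fF_0(0)=\pi^s_{n-2},
\]
which maps to zero in $\pi_{-2}\fF(0)$. For $g:X\to U(k)$, let $\Lambda_g$ be the polarization $\Lambda\oplus g\R^k$.

\begin{lem}\label{lem:J}
With compatible orientations, $c(\Lambda_g)=c(\Lambda)\pm J[g]$. Here $J$ is the composite of Bott periodicity $\pi_n(U)\cong\pi_{n-2}(U)$ with the complex $J$-homomorphism.
\end{lem}

\begin{proof}
Fix $b=(1,i,0,\ldots,0)/\sqrt2$. The class $c(\Lambda)$ is represented by the framed manifold of lines with enhanced evaluation $b$ and with $a$ in the real sphere $S^n$. This is the transversely cut out sphere
\[
\Gamma=\{a\in S^n:a_1=a_2=0\}\cong S^{n-2}.
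\]
For $\Lambda_g$, all operators in \eqref{eq:sphere} acquire a direct summand on $\C^k$. On this summand, \eqref{eq:sphere} transports the index of the cap operator from the constant loop at $a$ to the fixed loop $\gamma_{b,1}$, along the circles of the plane $a+zb$. So the framing of $\Gamma$ changes by the clutching function of the cap index bundle over an $(n-1)$-sphere of loops. One hemisphere of this sphere consists of the circles just mentioned. The other consists of constant loops filling $\Gamma$ in $S^n$.

Retract $\overline X$ to $S^n$ by normalizing the real part. The planes $a+zb$ then sweep out the join $\Gamma*S^1=S^n$ once. So our family of loops is a map $S^{n-1}\times S^1\to S^n$ of degree $\pm1$. After gluing on a fixed operator, the cap operator at a loop $\gamma$ becomes a Cauchy-Riemann operator on the bundle over $\C P^1$ clutched by $g\circ\gamma$. By \cite{Ati68}, its reduced index bundle on $S^{n-1}$ corresponds to $\pm[g]$ under Bott periodicity. Reframing a sphere by an element of $\pi_{n-2}(U)$ changes its bordism class by the image of that element under the $J$-homomorphism.
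\end{proof}

For $n=3$ and $n=5$, the map $J$ is onto $\pi_1^s=\Z/2$ and $\pi_3^s=\Z/24$ respectively.

\begin{proof}[Proof of Theorem \ref{thm:s3}]
The spectral Viterbo isomorphism gives $\fF^{\Lambda_{\rm std}}\simeq\Sigma^\infty_+\cL S^3$, where $\cL S^3$ is the free loop space \cite{CK23}, \cite[Theorem 1.5]{Bla26b}. We have $\cL S^3\cong S^3\times\Omega S^3$. By the James splitting, this spectrum is a wedge of one sphere in each dimension $0,2,3,4,\ldots$.

Since $S\cong S^3\times S^2$, the homology of $\Gr_k$ is $\Z$ in degrees $4k-2$, $4k$, $4k+1$ and $4k+3$ for $k\geq1$. For $k=0$ it is $\Z$ in degrees $0$ and $3$. Each degree other than $1$ occurs exactly once, so the spectral sequence degenerates. Projection to the spheres whose dimensions occur in $\fF_k^{\Lambda_{\rm std}}$ is then an equivalence on $\fF_k^{\Lambda_{\rm std}}$. So every stage is a retract, and the filtration splits. In particular $c(\Lambda_{\rm std})=0$.

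Let $\Lambda'=(\Lambda_{\rm std})_g$, where $g$ generates $\pi_3(U)$. By Lemma \ref{lem:J}, $c(\Lambda')=\eta$. Hence $\pi_1\fF^{\Lambda'}=0$, whereas $\pi_1$ of the associated graded is $\Z/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Now let $X\cong T^*\R P^5$ be the complement of the quadric in $\C P^5$. Every sphere meets $D$ an even number of times, so all $\GW(E)$ vanish. Since $H_2(X;\Z)=0$, every oriented polarization satisfies Assumption \ref{assu}. The double cover $\widetilde X$ is the affine quadric $T^*S^5$.

Let $g:\R P^5\to S^5\to U$ be the collapse map followed by a generator. Its pullback to $S^5$ is twice a generator. By Lemma \ref{lem:J}, the values of $c$ for the pullbacks of $\Lambda_{\rm std}$ and $(\Lambda_{\rm std})_g$ differ by twice a generator of $\Z/24$. Let $\Lambda$ be one of these two polarizations for which $c$ is non-zero at the prime $3$. Let $\widetilde\fF$ be the Floer homotopy type of $\widetilde X$ for the pullback of $\Lambda$.

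All twists on $S^5$ are trivial, so $\pi_*\widetilde\fF_0\to\pi_*\widetilde\fF$ is not injective at $3$. This map depends only on the polarized Liouville manifold, so we may compute it with Floer data pulled back from $X$. Some non-zero $3$-local class then dies at a finite stage $\ell$.

Cylinders in $X$ lift uniquely, with their framings, once the input has been lifted. This gives a filtered map $\widetilde\fF^\ell\to\fF^\ell(V_0)$. In weight $0$ it induces the transfer $H^*(S^5)\to H^*(\R P^5)$, so it is a $3$-local equivalence there. It follows that $\pi_*\fF_0^\Lambda\to\pi_*\fF^\Lambda$ is not injective. Hence the filtration does not split.
\end{proof}

\end{document}
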